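\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title[$J$-holomorphic discs in a hypersurface]{$J$-holomorphic discs in a real analytic hypersurface: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mazzilli: a compact real analytic
hypersurface in an exact symplectic $4$-manifold, with a tame real
analytic almost complex structure $J$, is foliated by $J$-holomorphic
curves or is of finite type. The proof uses one scalar ordinary
differential equation, the identity theorem and Stokes' formula. It also
produces a disc through every point of infinite type.
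\end{abstract}

\maketitle

\section{Introduction and main results}

Let $V$ be a real analytic $4$-manifold, $J$ a real analytic almost
complex structure on $V$, and $M\subset V$ a real analytic hypersurface,
given locally by $\rho=0$ with $d\rho\neq0$. Hypersurfaces are connected
and have no boundary. A \emph{disc centred at $p$} is a smooth map $u$
from the unit disc $D\subset\C$ to $V$ with $u(0)=p$ and
$du\circ i=J\circ du$. It is \emph{regular} if $du(0)\neq0$, in which
case $du(0)$ is injective.

\begin{defn}
The type $\delta_M(p)$ of a point $p\in M$ is the supremum, possibly
infinite, of the orders of vanishing of $\rho\circ u$ at $0$, over the
regular discs $u$ centred at $p$. The hypersurface $M$ is of finite type
if $\delta_M$ is bounded on $M$. It is foliated if it carries a foliation
by $J$-holomorphic curves.
\end{defn}

The results below are due to Mazzilli \cite{Ma}, and our purpose is to
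simplify their proof. We begin with the local statement.

\begin{theo}\label{local}
For $p\in M$, the following conditions are equivalent:
\begin{enumerate}
\item $\delta_M(p)=\infty$;
\item $\delta_M$ is unbounded on every neighbourhood of $p$;
\item $M$ contains a regular disc centred at $p$.
\end{enumerate}
\end{theo}

\begin{cor}\label{closed}
The centres of the nonconstant discs contained in $M$ are exactly the
points of infinite type, and they form a closed subset of $M$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{closed}]
Condition (2) defines a closed set, so it suffices to check (2) at the
centre $p$ of a nonconstant disc $u:D\to M$. As $D$ is connected, the
closed set $u^{-1}(p)$ has a boundary point in $D$, and this point is a
limit of points $z_n$ with $du(z_n)\ne0$. The points $u(z_n)$ are of
infinite type and tend to $p$.
\end{proof}

The main theorem is global. Recall that a symplectic form $\omega$
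\emph{tames} $J$ if $\omega(\xi,J\xi)>0$ for all $\xi\neq0$; this includes
the case where $J$ is compatible with $\omega$.

\begin{theo}\label{main}
Suppose that $J$ is tamed by an exact symplectic form $\omega$ and that
$M$ is compact. Then $M$ is foliated or of finite type.
\end{theo}

There are two situations in which the foliated case cannot occur.

\begin{cor}\label{top}
In Theorem \ref{main}, suppose also that $\pi_1(M)$ is finite or that
$\pi_2(M)\neq0$. Then $M$ is of finite type, and so contains no
nonconstant disc.
\end{cor}

\begin{proof}[Proof of Corollary \ref{top}]
As in \cite{Ma}, we use Novikov's theorem \cite{No}: a smooth
transversely oriented foliation by surfaces of a closed connected
oriented $3$-manifold has a compact leaf if $\pi_1$ is finite or
$\pi_2\ne0$. Suppose that $M$ is foliated. The leaves are oriented by $J$,
so the theorem applies to $M$ or to its orientation cover. On a compact
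leaf, $\omega$ pulls back to an exact area form, which contradicts Stokes'
formula.
\end{proof}

\begin{theo}\label{ctwo}
Suppose that $V=\C^2$, that $J$ is tamed by the standard symplectic form
$\omega_0$, and that $M$ is compact. Then $M$ is of finite type.
\end{theo}

For $J=i$, the last result goes back to Diederich and Forn\ae ss
\cite{DF}. In \cite{Ma}, the disc in Theorem \ref{local} comes from
Goldschmidt's form of the Cartan--K\"ahler theorem, whose hypotheses are
checked with the higher order Levi forms of Barraud and Mazzilli
\cite{BM}. To reach Theorem \ref{main}, that paper then uses the
semicontinuity of the type and continues the disc along irreducible
components of the zero set of the Levi form.

A shorter way to find discs was indicated by Sukhov and Tumanov
\cite[\S4.2]{ST}, and it is the earlier work closest to ours. They observe
that, by Nagano's theorem \cite{Na} on Lie algebras of analytic vector
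fields, every point of $M$ has finite type if and only if $M$ contains no
disc. This approach requires a description of the type by iterated Lie
brackets, such as \cite[Theorem 1]{BM}. For Theorem \ref{main} one must
also make the bound on the type uniform, and show that the two-dimensional
leaves are closed.

Here all these steps are replaced by Proposition \ref{key}, which is proved
directly. We work in a chart in which every curve in $M$ turns out to be
a piece of a coordinate slice. Because the proposition holds at every point of
the chart, it yields together the disc, its continuation and the uniform
bound. No Levi form, Lie bracket, integrability theorem or structure
theorem for analytic sets is needed. Two ideas are borrowed. The chart,
obtained by composing flows, is familiar from proofs of the Frobenius
theorem and from the local models for plane fields in \cite{ET}. Using
analyticity to turn tangency of infinite order into exact tangency is
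also the principle behind Nagano's theorem.

The whole proof of Theorem \ref{main} consists of the preliminaries below
and Sections \ref{s:tangent} and \ref{s:main}. We claim no novelty in the
deduction of Corollary \ref{top} and Theorem \ref{ctwo} from it. Some
restriction on the dimension is necessary in the local theory: Bonneau and
Mazzilli \cite{BoM} show that in real dimension $8$ the centres of
nonconstant discs need not form a closed set.

\bigskip
\centerline{Notation and preliminaries}
\bigskip

Let $H=TM\cap JTM$. This is an analytic field of real $2$-planes on $M$,
and a surface in $M$ is a $J$-holomorphic curve exactly when it is
everywhere tangent to $H$. Put
$$S=\{p\in M:\ \text{some smooth surface in $M$ through $p$ is everywhere
tangent to $H$}\}.$$

Given $p\in M$, choose an analytic frame $X,Y$ of $H$ near $p$, with flows
$\varphi_x,\psi_y$, and an analytic arc $c$ in $M$ transverse to $H$ with
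$c(0)=p$. If $I$ is a small open interval about $0$, the map
$$(x,y,t)\longmapsto\varphi_x\bigl(\psi_y(c(t))\bigr)$$
identifies $Q=I^3$ analytically with a neighbourhood of $p$ in $M$, on
which $\partial_t$ is transverse to $H$. We call $Q$ a \emph{box}. Since
$\partial_x=X$ everywhere and $\partial_y=Y$ along $\{x=0\}$, there is an
analytic function $a$ on $Q$ such that
\begin{equation}\label{box}
H=\ker\theta,\qquad \theta=dt-a(x,y,t)\,dy,\qquad a(0,y,t)=0.
\end{equation}
The slices $I^2\times\{t\}$ tangent to $H$ are those for which $t$ lies in
$$Z=\{t\in I:\ a(x,y,t)=0\ \text{for all }(x,y)\in I^2\},$$
a closed subset of $I$.

We shall use the following consequence of Taylor's formula: if a smooth
function is $O(r^{k+1})$, where $r$ is the distance to a given point, then
its differential is $O(r^k)$.

\section{Discs tangent to $M$ to order $k+1$}\label{s:tangent}

Fix a box $Q$. For $k\geq1$, let $A_k$ be the set of points
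$q=(x_0,y_0,t_0)\in Q$ through which there passes a germ of smooth graph
$t=f(x,y)$ with
\begin{equation}\label{approx}
f_x=O(r^k),\qquad f_y-a(x,y,f)=O(r^k),\qquad r=|x-x_0|+|y-y_0|.
\end{equation}
This says that the restriction of $\theta$ to the graph is $O(r^k)$.

\begin{lem}\label{contact}
If $q\in Q$ and $\delta_M(q)\geq k+1$, then $q\in A_k$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{contact}]
Let $u$ be a regular disc centred at $q$ with
$\rho\circ u=O(|z|^{k+1})$, and put $\alpha=d\rho\circ J$. The equation of
discs gives
$$u^*\alpha=d(\rho\circ u)\circ i=O(|z|^k).$$
Take coordinates on $V$ near $q$, one of which is $\rho$, and let $v$ be
the germ obtained from $u$ by replacing that coordinate by $0$. Then $v$
takes values in $M$ and $v-u=O(|z|^{k+1})$, so $v^*\alpha=O(|z|^k)$. On $M$
the forms $\alpha$ and $\theta$ have the same kernel $H$, hence differ by a
nonvanishing factor. Therefore $v^*\theta=O(|z|^k)$. In particular the
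injective map $dv(0)=du(0)$ has image $H_q$, so $v$ parametrizes a graph
$t=f(x,y)$ near $q$, and this graph satisfies \eqref{approx}.
\end{proof}

\begin{prop}\label{key}
If a point $(x_0,y_0,t_0)\in Q$ lies in the closure of every $A_k$, then
$t_0\in Z$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{key}]
For an arbitrary point $q=(x_0,y_0,t_0)\in Q$, let $h=h_q$ be the analytic
solution near $y_0$ of
$$h'(y)=a(x_0,y,h(y)),\qquad h(y_0)=t_0,$$
and set
$$G_q(x,y)=a(x,y,h(y))-h'(y).$$
This function is analytic on $I\times I'$, where $I'\subset I$ is an open
interval about $y_0$. Note that $x$ ranges over the whole of $I$.

Suppose first that $q\in A_k$, with $f$ as in \eqref{approx}. The function
$e(y)=f(x_0,y)-h(y)$ vanishes at $y_0$ and satisfies
$|e'|\leq C|e|+C|y-y_0|^k$ nearby, so $e=O(|y-y_0|^{k+1})$ by Gronwall's
lemma. Integrating $f_x=O(r^k)$ from $x_0$ to $x$, we get
$f=h+O(r^{k+1})$, and hence $f_y=h'+O(r^k)$. The second estimate in
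\eqref{approx} now reads
\begin{equation}\label{G}
G_q=O(r^k).
\end{equation}

Solutions of a differential equation depend smoothly on initial data and
parameters, so each Taylor coefficient of $G_q$ at $(x_0,y_0)$ is a
continuous function of $q$. Estimate \eqref{G} means that the coefficients
of degree less than $k$ vanish. It therefore holds for all $q$ in the
closure of $A_k$ in $Q$.

If $q$ lies in all these closures, the identity theorem gives $G_q=0$ on
$I\times I'$. Now take $x=0$. By \eqref{box} we obtain $h'=0$, so $h$ is the
constant $t_0$. Thus $a(x,y,t_0)=G_q(x,y)=0$ on $I\times I'$, and
$a(x,y,t_0)=0$ on $I^2$ by analyticity.
\end{proof}

\begin{cor}\label{slices}
\textup{(a)} In every box, $S\cap Q=I^2\times Z$.

\textup{(b)} If $\delta_M$ is unbounded on every neighbourhood of
$p\in M$, then $p\in S$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{slices}]
We have $I^2\times Z\subset S$ by \eqref{box}. Conversely, a surface
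tangent to $H$ is locally a graph on which $\theta$ vanishes, so a point of
$S\cap Q$ lies in every $A_k$. Proposition \ref{key} then gives (a). For
(b), take a box containing $p$. By Lemma \ref{contact}, $p$ lies in the
closure of every $A_k$, so $p\in I^2\times Z\subset S$.
\end{proof}

\section{Proof of Theorem \ref{local}}

The implications $(3)\Rightarrow(1)\Rightarrow(2)$ follow from the
definitions. If (2) holds, Corollary \ref{slices} gives an analytic
surface in $M$ through $p$ with $J$-invariant tangent planes. By the
classical existence of isothermal coordinates (Gauss; see \cite{Ch}), a
surface with an almost complex structure is locally isomorphic to $(D,i)$.
This gives the regular disc in (3). \qed

\section{Proof of Theorem \ref{main}}\label{s:main}

We first describe $S$. The next statement contains the continuation
theorem for discs in \cite{Ma}, and does not require $M$ to be compact.

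\begin{theo}\label{curve}
If $M$ is not foliated, then $S$ is an embedded $J$-holomorphic curve
without boundary, possibly empty or disconnected, and $S$ is closed in $M$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{curve}]
Call a box \emph{flat} if $a\equiv0$. In a box which is not flat, some
analytic function $t\mapsto a(x,y,t)$ is not identically zero, so $Z$ is
discrete. By Corollary \ref{slices}(a), $S$ contains every flat box and
has empty interior in every other box. Hence a flat box never meets one
which is not flat. Since $M$ is connected, all boxes are flat or none is.
In the first case the slices foliate $M$. In the second,
$S\cap Q=I^2\times Z$ in every box, with $Z$ closed and discrete in $I$,
which proves the theorem.
\end{proof}

\bigskip
\centerline{Conclusion of the proof of Theorem \ref{main}}
\bigskip

Suppose that $M$ is neither foliated nor of finite type. As $M$ is
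compact, there is a point on every neighbourhood of which $\delta_M$ is
unbounded. So $S\neq\emptyset$ by Corollary \ref{slices}(b). By Theorem
\ref{curve}, $S$ is a compact surface without boundary, and $\omega$ is
positive on it for the orientation given by $J$. Writing
$\omega=d\lambda$, we reach the contradiction
$$0<\int_S\omega=\int_Sd\lambda=0.$$
This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{ctwo}}

By Theorem \ref{main}, only the foliated case has to be excluded. For
completeness we give the argument, which \cite{Ma} attributes to Glutsyuk,
in terms of a single pencil of lines. As in \cite{Ma}, it relies on two
known theorems.

\begin{itemize}
\item[(G)] For a smooth almost complex structure on $\C P^2$ tamed by the
Fubini--Study form, two distinct points lie on a unique embedded
pseudoholomorphic sphere of degree one, which depends smoothly on the two
points (Gromov \cite{Gr}; see also \cite{Si}).
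\item[(P)] If two embedded pseudoholomorphic curves in a smooth almost
complex $4$-manifold have distinct germs at a common point, then this
point is an isolated intersection of positive index
\cite[Appendix E]{MS}.
\end{itemize}

Suppose that $M$ is foliated. An open ball of $(\C^2,\omega_0)$ containing
$M$ is symplectomorphic to the complement of a line $L$ in $\C P^2$, with a
suitable multiple of the Fubini--Study form. We may thus regard $M$ as a
subset of $\C P^2\setminus L$. Tame structures are the sections of a
bundle with contractible fibres, so there is a smooth tame structure on
$\C P^2$ which equals $J$ near $M$ and is standard near $L$. Fix $o\in L$.
For $q\neq o$, let $L_q$ be the sphere through $o$ and $q$ given by (G),
and put
$$\Omega=\{q\in\C P^2\setminus\{o\}:\ L_q\cap M\neq\emptyset\}.$$

The set $\Omega$ is closed in $\C P^2\setminus\{o\}$ by compactness. To
see that it is open, let $q\in\Omega$. Since $o\notin M$, the closed set
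$L_q\cap M$ has a boundary point $m$ in $L_q$. The germ of $L_q$ at $m$ is
not contained in $M$, so it differs from the germ of the local leaf through
$m$. By (P) they meet at $m$ with nonzero index, and therefore $L_{q'}$
still meets this leaf for $q'$ near $q$.

Finally, $\Omega$ contains $M$ and is disjoint from $L\setminus\{o\}$,
because $L_q=L$ for $q\in L\setminus\{o\}$. This contradicts the
connectedness of $\C P^2\setminus\{o\}$. \qed

\end{document}
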